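\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
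\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Measures on the basic affine space and equalities of $\cL$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

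\begin{document}

\begin{abstract}
Let $\pi$ be a $p$-ordinary regular algebraic cuspidal automorphic representation of $\GL_n(\A)$ that is Steinberg at $p$. Barrera Salazar, Graham and Williams proved that the automorphic $\cL$-invariants of $\pi$, in every degree, agree with its Fontaine--Mazur $\cL$-invariants. They assume the non-abelian Leopoldt conjecture, a tangent vector hypothesis, and conditions on the Galois representation. We give a shorter proof. It rests on one coefficient module, the measures on $\Nb\backslash\GL_n(\Qp)$. The $p$-arithmetic cohomology of this module is Hida's ordinary cohomology, and its derived fibres are the duals of continuous principal series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq 2$, and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A)$ which is ordinary at $p$ and has Steinberg component there. Its weight is then trivial. This note gives a short proof of the theorem of Barrera Salazar, Graham and Williams \cite{BGW26} comparing the automorphic and Fontaine--Mazur $\cL$-invariants of $\pi$.

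\subsection{The equality of $\cL$-invariants}

Fix a large finite extension $L/\Qp$, and put $\ell=\lfloor (n-1)/2\rfloor$. For $1\leq c\leq n-1$ there are two ways to attach to $\pi$ a subspace of the plane $\Hom_{\mathrm{cts}}(\Qp^\times,L)=L\log_p\oplus L\ord_p$.
\begin{itemize}
\item The local Galois representation $\rho_\pi|_{G_{\Qp}}$ has an extension class $*_c\in \h^1(\Qp,L(1))$ at the $c$-th simple root. Its annihilator under Tate duality is the Fontaine--Mazur invariant $\bL_c^{\FM}(\pi)$.
\item Gehrmann \cite{Geh21} uses $p$-arithmetic cohomology to define an automorphic invariant $\bL_c^{r,\varepsilon}(\pi)$. It depends on a degree $0\leq r\leq \ell$ and an admissible sign $\varepsilon$.
\end{itemize}
When such a subspace is spanned by $\log_p-\cL\ord_p$, we call $\cL$ its scalar $\cL$-invariant. The two constructions are linked by the $p$-adic family through $\pi$. Let $x_\pi$ be the point defined by $\pi$ on Hansen's eigenvariety $\sX^\varepsilon$, and let $\Sigma$ be the image in weight space of a small neighbourhood of $x_\pi$. Full definitions are in \S\ref{s:setup}.

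\begin{theoremx}[{\cite[Theorem B]{BGW26}}]\label{t:main}
Let $1\leq c\leq n-1$, and let $\varepsilon$ be any admissible sign for $\pi$. Assume that:
\begin{itemize}
\item[(a)] the irreducible components of $\sX^\varepsilon$ through $x_\pi$ have dimension $n-\ell$ (the non-abelian Leopoldt conjecture);
\item[(b)] some tangent vector $v=(v_1,\dots,v_n)$ to $\Sigma$ at the trivial weight has $v_c\neq v_{c+1}$ (that is, $\pi$ admits non-$c$-parabolic deformations);
\item[(c)] $p>2n$, and $\overline{\rho}_\pi$ is absolutely irreducible and decomposed generic;
\item[(d)] $*_c\neq 0$.
\end{itemize}
Then $\bL_c^{\FM}(\pi)=\bL_c^{r,\varepsilon}(\pi)$ for every $0\leq r\leq\ell$. Furthermore $*_c$ is non-crystalline, and the scalar invariants $\cL_c^{\FM}(\pi)$ and $\cL_c^{r,\varepsilon}(\pi)$ exist and are equal.
\end{theoremx}

\begin{remark}\label{r:reduced}
We read the hypotheses as they are used in \cite{BGW26}. Thus (a) and (b) are imposed at the sign for which the conclusion is drawn, and $\Sigma$ has its reduced structure. In \S6.2 \emph{op.\ cit.}\ the vector $v$ is taken tangent to a reduced irreducible component of $\Sigma$; we do not need it to be tangent to a single component.

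The space $\Sigma$ also has a natural scheme structure, possibly non-reduced, and our automorphic formula holds for all tangent vectors to that scheme. Reducedness enters only on the Galois side, because the local--global compatibility theorem holds modulo a nilpotent ideal. Neither our argument nor that of \cite{BGW26} gives the Galois formula in a direction that fails to kill this ideal.
\end{remark}

\subsection{Measures on the basic affine space}

A tangent vector $v$ gives an infinitesimal character of the diagonal torus $T\subset\cG=\GL_n(\Qp)$. Its derivative along the $c$-th coroot is a homomorphism $\lambda_{v,c}\colon \Qp^\times\to L$. Theorem \ref{t:main} follows from two Benois--Colmez--Greenberg--Stevens formulae, which place $\lambda_{v,c}$ in $\bL_c^{r,\varepsilon}(\pi)$ and in $\bL_c^{\FM}(\pi)$.

We derive both from the module $\cM$ of measures on $\Nb\backslash\cG$, where $\Nb$ is the lower unipotent group. The torus acts on this space by left translation, and two elementary computations show:
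\begin{itemize}
\item[--] the $p$-arithmetic cohomology of $\cM$ is Hida's ordinary cohomology, with $T$ acting through the diamond and $U_p$-operators (Proposition \ref{p:hida});
\item[--] up to a shift, the derived fibre of $\cM$ at a character $\chi$ of $T$ is dual to the continuous principal series of $\chi$ (Proposition \ref{p:fibre}).
\end{itemize}
Under (a), Hida's cohomology at $\pi$ lies in one degree, where it is a complete intersection. The cohomology of the principal series is then an exterior algebra over the coefficient ring. So all classes lift in the direction $v$, and this gives the automorphic formula. The Galois formula follows from the first computation, since Hida's Hecke algebra is the ring that carries the Galois representation.

\subsection{Earlier work}

The plan of comparing two such formulae goes back to Greenberg--Stevens \cite{GS93}. Gehrmann--Rosso \cite{GR22} reduced the automorphic formula to lifting classes in the cohomology of a principal series, and we reprove their criterion in the form we need. The complete intersection argument is that of Hansen--Thorne \cite[Theorem 4.9]{HT17}. The idea that concentration in one degree over weight space gives lifting in all degrees is due to \cite{BGW26}.

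What changes here is the passage from Hida theory to principal series. In \cite[\S5]{BGW26} it goes through the Kohlhaase--Schraen resolution \cite{KS12} of a locally analytic principal series. That route requires exactness of the dual resolution, a flatness lemma proved with condensed modules, an ordinary projector on a double complex, and a new Tor spectral sequence. The Galois side then needs an integral comparison of overconvergent and completed cohomology. The two computations above replace all of this. Overconvergent cohomology appears only in Lemma \ref{l:oc}, to translate hypotheses (a) and (b).

These computations have familiar sources. The first is a form of Jacquet's lemma, and together they are a concrete version of Emerton's adjunction between ordinary parts and parabolic induction \cite{Eme10}. For $\GL_2$ and its inner forms, Spie\ss\ \cite{Spi20a,Spi20b} already studied $\cL$-invariants through continuous principal series and ordinary parts. See also \cite{Tar22} for the locally analytic analogue.

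We use no result proved in \cite{BGW26}. Like that paper, we quote local--global compatibility at $p$ from \cite{BGW25}.

\section{Cohomology, eigenvarieties and $\cL$-invariants}\label{s:setup}

Throughout $p>2n$. Then $\GL_n(\Q)$ has no $p$-torsion, and levels need not be neat. We use the following notation.
\begin{itemize}
\item $\cO$ is the ring of integers of $L$, with uniformiser $\varpi$, and $L[\delta]$ is the ring of dual numbers.
\item $G=\GL_n$ and $\cG=G(\Qp)$. The subgroups $T$, $N$, $\Nb$, $\Bb$ of $\cG$ consist of the diagonal, upper unipotent, lower unipotent and lower triangular matrices. We put $\Fl=\Bb\backslash\cG$, and $\Iw$ is the upper Iwahori subgroup.
\item $T_0$ and $N_0$ are the integral points of $T$ and $N$, and $T^+=\{t\in T: tN_0t^{-1}\subset N_0\}$. Let $t_i=\diag(p,\dots,p,1,\dots,1)$ with $i$ entries $p$, so that $T=T_0\times t_1^{\Z}\times\dots\times t_n^{\Z}$.
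\item $K^p$ is the new level of $\pi$, so $(\pi_f^p)^{K^p}$ is a line \cite{JPSS81}. For a compact open subgroup $U\subset\cG$, the locally symmetric space of level $K^pU$ is $Y(U)$, and $Y=Y(\Iw)$.
\item $\bT$ is the spherical Hecke algebra over $\cO$ away from $p$ and the bad primes, $\phi\colon\bT\to\cO$ is the eigensystem of $\pi$, and $\fp=\ker\phi$.
\item $\varepsilon$ is a fixed admissible sign, that is, a character of $\pi_0(G(\mathbb{R}))$ with which $\pi$ occurs in cohomology. We write $M_\pi$ for the $\varepsilon$-part of the localisation $M_\fp$. Note that this inverts $p$.
\end{itemize}

Put $q=\lfloor n^2/4\rfloor$ and $\cH^j=\varinjlim_U\hc^j(Y(U),L)$, and let $\St$ be the smooth Steinberg representation over $L$. Strong multiplicity one and the description of cohomology by automorphic forms \cite{Clo90,FS98} give
\begin{equation}\label{e:classical}
\cH^j_\pi\cong \St^{\oplus\binom{\ell}{j-q}}.
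\end{equation}
The space $\St^{\Iw}$ is a line, and the Hecke operators $U_t$, for $t\in T^+$, act on it as $1$.

\subsection{$p$-arithmetic cohomology}

Let $D_G$ be the Steinberg module of $G(\Q)$, a free abelian group. For an $\cO[\cG]$-module $M$, let $C(M)$ be the standard cochain complex of $G(\Q)$ with coefficients in
\[
\Hom_\Z\big(D_G,\ \Maps(\pi_0(G(\mathbb{R}))\times G(\A_f^p)/K^p,\ M)\big).
\]
We shift it to start in degree $n-1$, and write $\h^j(M)$ for its cohomology. Both $\bT$ and $\pi_0(G(\mathbb{R}))$ act on the complex itself.

Each term of $C(M)$ is a product of copies of $M$. Hence $C$ is exact and commutes with products. If $M$ is compact and $\cG$ acts by continuous maps, then $C(M)$ is a complex of compact modules. So $\h^j$ commutes with inverse limits of such modules. For any $U$-module $E$, Shapiro's lemma and Borel--Serre duality give a Hecke-equivariant isomorphism (see \cite[\S3.6]{Geh21})
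\begin{equation}\label{e:shapiro}
\h^j(\Coind_U^{\cG}E)\cong \hc^j(Y(U),E).
\end{equation}

\subsection{The eigenvariety}\label{ss:eigen}

Let $\sW$ be the $n$-dimensional space of characters of $T_0$. Let $\Omega\subset\sW$ be a small affinoid neighbourhood of the trivial weight $1$, with universal character $\kappa_\Omega$. Let $\sD_\Omega$ be the continuous dual of the module of locally analytic $f\colon\Iw\to\cO(\Omega)$ with $f(bg)=\kappa_\Omega(b)f(g)$ for $b\in\Bb\cap\Iw$.

We recall the following from \cite[\S\S3--4]{Han17}. The slope zero part of $R\Gamma_{\mathrm c}(Y,\sD_\Omega)$ is a direct summand, perfect over $\cO(\Omega)$. Its derived fibre at $1$ is the slope zero part of $R\Gamma_{\mathrm c}(Y,\sD_1)$. Evaluation on the constant function identifies this with the slope zero part of $R\Gamma_{\mathrm c}(Y,L)$ (the control theorem). The Hecke algebra acting on the $\varepsilon$-part of the slope zero cohomology over $\Omega$ defines an open subspace of $\sX^\varepsilon$, finite over $\Omega$.

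By \eqref{e:classical}, this subspace has exactly one point $x_\pi$ of weight $1$ and eigensystem $\phi$. After shrinking $\Omega$, it is the only point of weight $1$ in its connected component. Let $C_\Omega$ be the summand of the complex belonging to that component. The image $\Sigma\subset\Omega$ of the component is the support of $\h^\bullet(C_\Omega)$, and (a) implies that $\Sigma$ has dimension $n-\ell$ at $1$. The coordinates $v_i$ of a tangent vector are defined by writing its infinitesimal weight as $\diag(x_1,\dots,x_n)\mapsto 1+\delta\sum_i v_i\log_p x_i$.

\subsection{Automorphic $\cL$-invariants}\label{ss:aut}

For a set $\Theta$ of simple roots, let $\overline{P}_\Theta\supset\Bb$ be the parabolic whose Levi has simple roots $\Theta$. Put
\[
i_\Theta=C^\infty(\overline{P}_\Theta\backslash\cG,L),\qquad V_\Theta=i_\Theta\Big/\sum_{\Theta'\supsetneq\Theta}i_{\Theta'}.
\]
Thus $V_\varnothing=\St$. We write $i_c$ and $V_c$ when $\Theta=\{\alpha_c\}$. Let $\St(\cO)$ and $\St^{\la}$ be the integral and locally analytic versions of $\St$. A star denotes the full linear dual over the coefficient ring.

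For a continuous character $\chi$ of $T$, let $I^{\la}(\chi)$ be the space of locally analytic functions $f$ on $\cG$ with $f(bg)=\chi(b)f(g)$ for $b\in\Bb$. A continuous homomorphism $\psi\colon T\to L$ gives an extension $I^{\la}(1+\delta\psi)$ of $I^{\la}(1)$ by itself. Pulling back along $i_c\subset I^{\la}(1)$, we get
\begin{equation}\label{e:E}
0\to I^{\la}(1)\to E_\psi\to i_c\to 0.
\end{equation}
The pushout of \eqref{e:E} to $\St^{\la}$ is linear in $\psi$. It depends only on $\lambda=\psi\circ\alpha_c^\vee$, because a $\psi$ with $\lambda=0$ extends to $\overline{P}_{\{\alpha_c\}}$. By Ding \cite[\S2.2]{Din19} and Gehrmann \cite[\S2.4]{Geh21}, it is the pullback of a unique locally analytic extension $\Delta_\lambda$ of $V_c$ by $\St^{\la}$. Up to a non-zero constant, this is their extension attached to $\lambda$.

Gehrmann also shows \cite[\S3]{Geh21} that
\begin{equation}\label{e:integral}
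\h^j(\St(\cO)^*)\otimes_\cO L\cong\h^j(\St^*).
\end{equation}
An element of $\St(\cO)^*$ is a measure on $\Fl$, and integration makes it a functional on $\St^{\la}$. So \eqref{e:integral} and the connecting map of $\Delta_\lambda^*$ define
\[
\Upsilon^j_\lambda\colon\h^j(\St^*)\longrightarrow\h^j((\St^{\la})^*)\longrightarrow\h^{j+1}(V_c^*).
\]
By definition, $\bL_c^{r,\varepsilon}(\pi)$ is the space of $\lambda$ for which $\Upsilon_\lambda^{q+r}$ kills the $\pi^p$-isotypic $\varepsilon$-part. The isotypic parts of the source and target are killed by $\fp$, so they embed in the localisations at $\fp$. By \cite[Proposition 3.14 and \S3.6]{Geh21},\footnote{Gehrmann works with semisimple groups. For $\GL_n$, a central subgroup $p^{k\Z}$ of $G(\Q)$ acts trivially on the coefficient modules defining $\Upsilon_\lambda$. We keep it, following \cite{BGW26}. This replaces each $\h^j$ by $\h^j\oplus\h^{j-1}$, via cup product with $\ord_p\circ\det$, compatibly with $\Upsilon_\lambda$. His results therefore carry over. Since we prove vanishing in every degree, Theorem \ref{t:main} holds with either convention.}
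\begin{equation}\label{e:ord}
\ord_p\notin\bL_c^{r,\varepsilon}(\pi)\qquad(0\leq r\leq\ell).
\end{equation}

\subsection{Fontaine--Mazur $\cL$-invariants}

Let $\omega$ be the cyclotomic character, and view characters of $\Qp^\times$ as Galois characters with the normalisation $\omega|_{\Zp^\times}=\mathrm{id}$. Under (c), the representation $\rho_\pi|_{G_{\Qp}}$ has a stable flag with graded pieces $1,\omega^{-1},\dots,\omega^{1-n}$, in this order \cite[Corollary 5.5.2]{ACC23}. The flag is unique, since these characters are distinct. The $c$-th and $(c+1)$-st pieces define a class $*_c\in\h^1(\Qp,L(1))$, up to scaling, and
\[
\bL_c^{\FM}(\pi)=\{\lambda\in\h^1(\Qp,L):\lambda\cup *_c=0\}.
\]
Under (d) this is a line. It contains $\ord_p$ exactly when $*_c$ is crystalline.

\section{Measures and ordinary cohomology}

Let $\cM=\Hom_\Z(C_{\mathrm c}^\infty(\Nb\backslash\cG,\Z),\cO)$, with $\cG$ acting by right translation. The torus acts on functions by $(t*f)(g)=f(tg)$, and on $\cM$ by transposition. This commutes with $\cG$, and makes $\cM$ a module over
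\[
\Lambda_T=\Lambda[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad\text{where }\Lambda=\cO[\![T_0]\!].
\]
The $T$-bundle $\Nb\backslash\cG\to\Fl$ is locally trivial with profinite base, so it has a continuous section. Thus $\Nb\backslash\cG\cong T\times\Fl$, and
\begin{equation}\label{e:triv}
\cM\cong\Maps(\Z^n,\Lambda[\![\Fl]\!])
\end{equation}
as $\Lambda_T$-modules, with the $t_i$ acting by shifts. Here $\Lambda[\![\Fl]\!]$, the module of $\Lambda$-valued measures on $\Fl$, is a product of copies of $\Lambda$. Hence so are $\cM$ and all terms of $C(\cM)$. In particular they are compact and flat over the regular ring $\Lambda$, and $C(\cM)\otimes_\Lambda E=C(\cM\otimes_\Lambda E)$ for every finitely generated $\Lambda$-module $E$.

\subsection{Hida theory}

Let $K_0=\Iw$. For $b\geq1$, let $K_b\subset G(\Zp)$ be the group of matrices that are upper unipotent modulo $p^b$. Write $K_b=\Nb_bT_bN_0$ for the Iwahori decomposition. By \eqref{e:triv},
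\[
\cM_{b,m}:=\cM\otimes_\Lambda(\cO/\varpi^m)[T_0/T_b]
\]
is the module of $\cO/\varpi^m$-valued measures on $T_b\Nb\backslash\cG$, and $\cM=\varprojlim\cM_{b,m}$. Put $z=t_1\cdots t_{n-1}$. The ordinary part of a finite module is the summand on which $U_z$ is invertible.

\begin{proposition}\label{p:hida}
\begin{itemize}
\item[(i)] The map $\mu\mapsto\mu(\Nb K_b)$ induces a $\bT$-linear isomorphism
\[
\h^j(\cM_{b,m})\cong\hc^j(Y(K_b),\cO/\varpi^m)^{\mathrm{ord}},
\]
under which $t\in T^+$ acts as $U_t$.
\item[(ii)] $\h^j(\cM)=\varprojlim_{b,m}\hc^j(Y(K_b),\cO/\varpi^m)^{\mathrm{ord}}$, and this is a finitely generated $\Lambda$-module.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $P=C_{\mathrm c}(K_b\backslash\cG,\Z)$, so that $P^\vee:=\Hom(P,\cO/\varpi^m)$ is $\Coind_{K_b}^\cG\cO/\varpi^m$. For $f\in P$ and $t\in T^+$, put
\[
(U_tf)(g)=\sum_{u\in\Nb_b\backslash t\Nb_bt^{-1}}f(utg),\qquad(\sigma f)(g)=\sum_{u\in\Nb_b\backslash\Nb}f(ug).
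\]
The first map is the $\cG$-endomorphism of $P$ sending $\mathbf{1}_{K_b}$ to $\mathbf{1}_{K_bt^{-1}K_b}$. It induces the Hecke operator $U_t$ under \eqref{e:shapiro}. The second is a $\cG$-map $\sigma\colon P\to C_{\mathrm c}^\infty(T_b\Nb\backslash\cG,\Z)$. Combining the two sums gives $\sigma(U_tf)=t*\sigma f$. We claim that $\sigma$ induces an isomorphism
\begin{equation}\label{e:jacquet}
\varinjlim\big(P\xrightarrow{U_z}P\xrightarrow{U_z}\cdots\big)\cong C_{\mathrm c}^\infty(T_b\Nb\backslash\cG,\Z).
\end{equation}

For injectivity, suppose $\sigma f=0$. The groups $z^k\Nb_bz^{-k}$ exhaust $\Nb$, so for large $k$ they contain the compact set $\Nb\cap\supp(f)\supp(f)^{-1}$. Then the sum defining $(U_{z^k}f)(g)$ either has no non-zero term, or contains every non-zero term of $(\sigma f)(z^kg)$. Thus $U_z^kf=U_{z^k}f=0$.

For surjectivity, let $x_0$ be the base point of $T_b\Nb\backslash\cG$. The image of \eqref{e:jacquet} is stable under $\cG$ and $z^{\pm1}*$, and it contains $\sigma\mathbf{1}_{K_b}=\mathbf{1}_{x_0N_0}$. So it contains the indicator functions of the sets $x_0z^kN_0z^{-k}$ and of their right translates. Every compact open subset of the big cell $x_0TN\cong(T/T_b)\times N$ is a finite disjoint union of such sets. The translates of the big cell cover the space, so \eqref{e:jacquet} follows.

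The right side of \eqref{e:jacquet} is a free abelian group. Dualising the standard presentation of the colimit therefore gives an exact sequence
\[
0\to\cM_{b,m}\to\prod_{k\geq0}P^\vee\xrightarrow{\ (\mu_k)\mapsto(\mu_k-U_z\mu_{k+1})\ }\prod_{k\geq0}P^\vee\to0.
\]
The groups $\h^j(P^\vee)=\hc^j(Y(K_b),\cO/\varpi^m)$ are finite, so there is no $\varprojlim^1$ term. Hence $\h^j(\cM_{b,m})=\varprojlim_{U_z}\h^j(P^\vee)$, which projects isomorphically onto the ordinary part.

(ii) The formula follows from (i) by compactness. Let $y_0=\varpi,y_1,\dots,y_n$ be a regular system of parameters of $\cO[\![T_1]\!]$, and put $\cM^{(i)}=\cM/(y_0,\dots,y_{i-1})$. The sequence is $\cM$-regular, so $\h^j(\cM^{(i)})/y_i$ embeds in $\h^j(\cM^{(i+1)})$. The last quotient is $\cM^{(n+1)}=\cM_{1,1}$, which has finite cohomology by (i). Descending induction and Nakayama's lemma for compact modules give finite generation.
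\end{proof}

\subsection{Principal series}

Let $\cO'$ be $\cO$ or $\cO[\delta]$. A continuous character $\chi\colon T\to\cO'^\times$ makes $\cO'$ a $\Lambda_T$-algebra. Let $I(\chi)$ be the module of continuous $f\colon\cG\to\cO'$ with $f(bg)=\chi(b)f(g)$ for $b\in\Bb$, and let $I(\chi)^*$ be its $\cO'$-dual.

\begin{proposition}\label{p:fibre}
There is a Hecke-equivariant quasi-isomorphism
\[
C(I(\chi)^*)\simeq\big(C(\cM)\Lotimes_{\Lambda_T}\cO'\big)[-n],
\]
compatible with reduction modulo $\delta$.
\end{proposition}

\begin{proof}
Let $I_{\mathrm c}$ be the module of compactly supported continuous $f\colon\Nb\backslash\cG\to\cO'$ such that $t*f=\chi(t)f$ for $t\in T_0$. By \eqref{e:triv}, integration identifies
\[
\cM\otimes_\Lambda\cO'\cong\Maps(\Z^n,\cO'[\![\Fl]\!])
\]
with $I_{\mathrm c}^*$. On this module each operator $t_i-\chi(t_i)$ is surjective on the joint kernel of the preceding ones, as one sees by solving a first order recurrence. So the Koszul cochain complex of these $n$ operators is a resolution of their joint kernel.

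The $\cG$-map $f\mapsto\sum_{t\in T/T_0}\chi(t)^{-1}\,t*f$ identifies $I_{\mathrm c}/(t_i-\chi(t_i))_i$ with $I(\chi)$. The joint kernel is therefore $I(\chi)^*$. Applying the exact functor $C$, we find that $C(I(\chi)^*)$ is quasi-isomorphic to the Koszul cochain complex on $C(\cM)\otimes_\Lambda\cO'$.

Finally, $C(\cM)$ has $\Lambda$-flat terms, and the $t_i-\chi(t_i)$ form a regular sequence in $\cO'[t_1^{\pm1},\dots,t_n^{\pm1}]$ with quotient $\cO'$. So this Koszul complex computes the derived tensor product, shifted by $n$. Every step commutes with reduction modulo $\delta$.
\end{proof}

\section{A structure theorem}

Let $R\cong L[\![X_1,\dots,X_n]\!]$ be the completed local ring of $\sW$ at $1$. It is flat over $\Lambda$. Put $\cR=R\otimes_\Lambda\Lambda_T=R[t_1^{\pm1},\dots,t_n^{\pm1}]$. Define $C_\pi$ by taking the $\varepsilon$-part of $C(\cM)\otimes_\Lambda R$ and localising at the maximal ideal $(\fp,\m_R)$ of $\bT\otimes_\cO R$. This is a complex of $\cR$-modules.

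By Proposition \ref{p:hida}(ii), the complex $C(\cM)\otimes_\Lambda R$ is perfect over $R$. In the derived category, $\bT\otimes R$ thus acts on it through a finite $R$-algebra, which is a product of local rings. Hence $C_\pi$ is a direct summand, and is perfect over $R$. Proposition \ref{p:hida}(i) with $b=0$, together with \eqref{e:classical}, gives
\begin{equation}\label{e:control}
\h^j(C_\pi\Lotimes_RL)\cong\hc^j(Y,L)_\pi.
\end{equation}
This space has dimension $\binom{\ell}{j-q}$, and $T$ acts trivially on it.

\begin{lemma}\label{l:oc}
As complexes of $R$-modules, $C_\pi\simeq C_\Omega\otimes_{\cO(\Omega)}R$.
\end{lemma}

\begin{proof}
The functions in the definition of $\sD_\Omega$ are continuous functions on the compact open subset $\Nb\backslash\Nb\Iw$ of $\Nb\backslash\cG$. Integrating them gives a $\Lambda$-linear, $\Iw$-equivariant map $\cM\to\sD_\Omega$. By Frobenius reciprocity and \eqref{e:shapiro}, it induces a $\bT$-equivariant map $C(\cM)\to R\Gamma_{\mathrm c}(Y,\sD_\Omega)$.

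Projecting to $C_\Omega$ and extending scalars, we get a map of perfect complexes $C_\pi\to C_\Omega\otimes R$. Take its derived reduction modulo $\m_R$, and compose with the control isomorphism of \S\ref{ss:eigen}. The result is induced by $\mu\mapsto\mu(\Nb\Iw)$, so it is the isomorphism \eqref{e:control}. The lemma follows from Nakayama's lemma.
\end{proof}

\begin{theorem}\label{t:structure}
Assume \emph{(a)}. Then $C_\pi$ has cohomology only in degree $q+\ell$. This cohomology is free of rank one over a ring $A=R/(f_1,\dots,f_\ell)$, where $f_1,\dots,f_\ell$ is a regular sequence. The completed local ring of $\Sigma$ at $1$ is $A_{\mathrm{red}}$.
\end{theorem}

\begin{proof}
By \eqref{e:control}, a minimal free model of $C_\pi$ lies in degrees $[q,q+\ell]$ and ends with $R^{\ell}\to R$. Its top cohomology is therefore a non-zero module $A=R/(f_1,\dots,f_\ell)$. By (a) and Lemma \ref{l:oc}, the support of $\h^\bullet(C_\pi)$ has codimension $\ell$.

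We now use the acyclicity lemma \cite[Lemma 6.2]{CG18}. It says that over a regular local ring, a complex of finite free modules in $\ell+1$ consecutive degrees, whose cohomology has support of codimension $\ell$, is a resolution of its top cohomology. So $A$ is the only cohomology group, and $(f_1,\dots,f_\ell)$ has height $\ell$. As $R$ is Cohen--Macaulay, the sequence is regular. The last claim follows from Lemma \ref{l:oc}, since completions of reduced affinoid algebras are reduced.
\end{proof}

Assume (a) from now on. The torus acts $R$-linearly on $\h^{q+\ell}(C_\pi)\cong A$, hence through a character $\chi_A\colon T\to A^\times$. It restricts to the universal weight on $T_0$, and by \eqref{e:control} it is trivial modulo $\m_A$. For an $L$-algebra homomorphism $v\colon A\to L[\delta]$, write
\[
\chi_v=v\circ\chi_A=1+\delta\psi_v,\qquad\lambda_{v,c}=\psi_v\circ\alpha_c^\vee\in\Hom_{\mathrm{cts}}(\Qp^\times,L).
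\]
Then
\begin{equation}\label{e:units}
\lambda_{v,c}|_{\Zp^\times}=(v_c-v_{c+1})\log_p.
\end{equation}
The tangent vectors to $\Sigma$ at $1$ are the $v$ that factor through $A_{\mathrm{red}}$.

\section{The automorphic Benois--Colmez--Greenberg--Stevens formula}

\begin{theorem}\label{t:aut}
Assume \emph{(a)}, and let $v\colon A\to L[\delta]$ be any $L$-algebra homomorphism. Then $\Upsilon^j_{\lambda_{v,c}}$ is zero on $\h^j(\St^*)_\pi$ for all $j$ and $c$. In particular $\lambda_{v,c}\in\bL_c^{r,\varepsilon}(\pi)$ for every $0\leq r\leq\ell$.
\end{theorem}

Rescaling $v$ only rescales $\lambda_{v,c}$. Since $T$ is topologically finitely generated, we may thus assume that $\chi_v$ takes values in $\cO[\delta]^\times$.

\subsection{Lifting classes}

\begin{proposition}\label{p:lift}
Reduction modulo $\delta$ gives a surjection $\h^j(I(\chi_v)^*)_\pi\to\h^j(I(1)^*)_\pi$ for every $j$.
\end{proposition}

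\begin{proof}
By Theorem \ref{t:structure}, truncation gives $C_\pi\simeq A[-q-\ell]$ as complexes of $\cR$-modules. Localise Proposition \ref{p:fibre} at $\fp$, take $\varepsilon$-parts, and use flatness of $\Lambda_T\to\cR$. The map in question becomes
\[
\Tor^{\cR}_{i}(A,L[\delta])\longrightarrow\Tor^{\cR}_{i}(A,L),\qquad i=q+\ell+n-j.
\]
Let $a_k\in R$ lift $\chi_A(t_k)$. The kernel of $\cR\to A$ is generated by the regular sequence
\[
f_1,\dots,f_\ell,\ t_1-a_1,\dots,t_n-a_n.
\]
Its Koszul complex has zero differentials after tensoring with any $A$-algebra. So our map is the reduction $\bigwedge^iL[\delta]^{\ell+n}\to\bigwedge^iL^{\ell+n}$, which is surjective.
\end{proof}

\subsection{Gehrmann--Rosso's criterion}

The rest of the argument follows \cite[Lemma 2.2]{GR22}. It needs one fact about smooth representations.

\begin{lemma}\label{l:inj}
The map $\h^j(V_c^*)_\pi\to\h^j(i_c^*)_\pi$ is injective for every $j$.
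\end{lemma}

\begin{proof}
A finitely generated smooth representation $V$ has a resolution by finite sums of the projective objects $C_{\mathrm c}(U\backslash\cG,L)$. Dualising it and using \eqref{e:shapiro} gives a spectral sequence, functorial in $V$,
\[
E_2^{i,j}(V)=\Ext^i_{\cG}(V,\cH^j_\pi)\Longrightarrow\h^{i+j}(V^*)_\pi,
\]
with $\Ext$ taken among smooth representations. By \eqref{e:classical}, each $\cH^j_\pi$ is a sum of copies of $\St$.

By Dat and Orlik \cite{Dat06,Orl05}, $\Ext_\cG^i(V_\Theta,\St)=0$ unless $i$ is $|\Theta|$ or $|\Theta|+1$; the second degree comes from the centre. The constituents of $\ker(i_c\to V_c)$ are the $V_\Theta$ with $\Theta\supsetneq\{\alpha_c\}$, so this kernel has no $\Ext^0$ or $\Ext^1$ into $\St$. We deduce that:
\begin{itemize}
\item $E_2(V_c)$ lies in columns $1$ and $2$, so $E_2(V_c)=E_\infty(V_c)$;
\item $E_2(V_c)\to E_2(i_c)$ is injective;
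\item column $0$ of $E_2(i_c)$ vanishes, so no non-zero differential lands in its columns $1$ and $2$.
\end{itemize}
Hence $E_\infty(V_c)\to E_\infty(i_c)$ is injective, and so is the map on abutments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aut}]
Put $\lambda=\lambda_{v,c}$. Taking the coefficient of $\delta$ identifies $I(\chi_v)^*$ with $\Hom_\cO(I(\chi_v),\cO)$. Reduction modulo $\delta$ then becomes restriction to $\delta I(\chi_v)\cong I(1)$. Since $E_{\psi_v}\subset I(\chi_v)[1/p]$, restriction of functionals gives a commutative diagram with exact rows
\[
\begin{CD}
0@>>>I(1)^*@>>>I(\chi_v)^*@>>>I(1)^*@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>i_c^*@>>>E_{\psi_v}^*@>>>I^{\la}(1)^*@>>>0.
\end{CD}
\]
By Proposition \ref{p:lift}, the connecting map of the top row vanishes on $\h^j(I(1)^*)_\pi$.

Let $x\in\h^j(\St^*)_\pi$, and let $x'$ be its image under
\[
\h^j(\St^*)_\pi\to\h^j((\St^{\la})^*)_\pi\to\h^j(I^{\la}(1)^*)_\pi.
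\]
By \eqref{e:integral} and the inclusion $\St(\cO)^*\subset I(1)^*$, the class $x'$ comes from $\h^j(I(1)^*)_\pi$. So the connecting map of the bottom row kills $x'$. On the other hand, by the construction of $\Delta_\lambda$, this connecting map sends $x'$ to the image of $\Upsilon_\lambda^j(x)$ in $\h^{j+1}(i_c^*)_\pi$. Lemma \ref{l:inj} now gives $\Upsilon_\lambda^j(x)=0$.
\end{proof}

\section{The Galois Benois--Colmez--Greenberg--Stevens formula}

\begin{theorem}\label{t:gal}
Assume \emph{(a)} and \emph{(c)}, and let $v$ be a tangent vector to $\Sigma$ at $1$. Then $\lambda_{v,c}\in\bL_c^{\FM}(\pi)$ for every $c$.
\end{theorem}

We first state the local--global compatibility theorem. For $b'\geq\max(b,1)$, let $\Iw(b,b')\subset G(\Zp)$ be the group of matrices that are upper triangular modulo $p^{b'}$ and upper unipotent modulo $p^b$. The groups $K_b$ are among these. Let $\cT$ be the inverse limit, over $b,b',m$, of the images of $\bT[T^+]$ in the derived endomorphisms of
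\[
R\Gamma(Y(\Iw(b,b')),\cO/\varpi^m)^{\mathrm{ord}},
\]
where $t$ acts as $U_t$. Let $\m\subset\cT$ be the maximal ideal containing $\varpi$, $\fp$ and all $U_t-1$.

\begin{theorem}[{\cite[Theorem D and Corollary 9.7.3]{BGW25}}]\label{t:lgc}
Assume \emph{(c)}. There is a nilpotent ideal $\cJ\subset\cT_\m$ with the following property. Let $f\colon\cT_\m/\cJ\to L[\delta]$ be a continuous $\cO$-algebra homomorphism lifting the eigensystem of $\pi$. Let $\chi=(\chi_1,\dots,\chi_n)$ be the character of $T$ with $\chi(t)=f(U_t)$ for $t\in T^+$. Then $\rho_\pi|_{G_{\Qp}}$ has a deformation to $L[\delta]$ that is trianguline with parameters $\chi_1,\chi_2\omega^{-1},\dots,\chi_n\omega^{1-n}$.
\end{theorem}

These parameters are unitary, so each step of the triangulation is \'etale. The deformation is thus upper triangular, with these characters on the diagonal.

\begin{proof}[Proof of Theorem \ref{t:gal}]
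By (c) the ideal $\m$ is non-Eisenstein, so cohomology with and without supports agree after localising at $\m$ \cite[Theorem 4.2]{NT16}. By Proposition \ref{p:hida}(ii), the ring $\cT_\m$ therefore acts continuously and $\Lambda$-linearly on the finite $\Lambda$-module $\h^{q+\ell}(\cM)_\m$. The module $\h^{q+\ell}(C_\pi)\cong A$ is a Hecke-stable summand of $\h^{q+\ell}(\cM)_\m\otimes_\Lambda R$. We obtain a homomorphism
\[
f\colon\cT_\m\longrightarrow\End_R(A)=A\xrightarrow{\ v\ }L[\delta]
\]
which lifts the eigensystem of $\pi$ and has $f(U_t)=\chi_v(t)$. It is continuous, as it factors through a finite $\Lambda$-algebra. It kills $\cJ$, as $v$ factors through $A_{\mathrm{red}}$.

Theorem \ref{t:lgc} now gives an upper triangular deformation of $\rho_\pi|_{G_{\Qp}}$. The ratio of its $c$-th and $(c+1)$-st diagonal characters is $\eta=(1+\delta\lambda_{v,c})\omega$. The corresponding subquotient defines a class in $\h^1(\Qp,L[\delta](\eta))$, and this class lifts $*_c$ by uniqueness of the flag. So $*_c$ is killed by the connecting map of
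\[
0\to L(1)\to L[\delta](\eta)\to L(1)\to0.
\]
As in \cite[Theorem 3.14]{GS93}, that map is cup product with $\lambda_{v,c}$, up to sign. Hence $\lambda_{v,c}\cup *_c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $v$ as in (b), and put $\lambda=\lambda_{v,c}$. By \eqref{e:units}, $\lambda$ is not a multiple of $\ord_p$. By Theorems \ref{t:aut} and \ref{t:gal}, it lies in $\bL_c^{r,\varepsilon}(\pi)$ for every $r$, and in $\bL_c^{\FM}(\pi)$. These spaces have dimension at most one, by \eqref{e:ord} and (d) respectively. So they all equal $L\lambda$.

This line does not contain $\ord_p$, so $*_c$ is non-crystalline. It contains exactly one element of the form $\log_p-\cL\ord_p$, and this $\cL$ is both $\cL_c^{\FM}(\pi)$ and $\cL_c^{r,\varepsilon}(\pi)$.
\end{proof}

\end{document}
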